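\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\floatstyle{boxed}
\newfloat{Algorithm}{h}{alg}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qx}{\Q\langle\mathbf{x}\rangle}
\newcommand{\Qxx}{\Q(\!\langle\mathbf{x}\rangle\!)}
\newcommand{\ncrk}{\textnormal{nc-rank}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Det}{Det}

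\begin{document}

\title{Greedy blow-ups: an elementary algorithm for non-commutative rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Garg, Gurvits, Oliveira and Wigderson: invertibility of a symbolic matrix in {\em non-commuting} variables over $\Q$ can be decided in deterministic polynomial time.

The algorithm is greedy. Given $L=\sum_i x_iA_i$ of size $n$, it fills an $n^2\times n^2$ array of blocks in a single pass. To each block it adds small multiples of the $A_i$ for as long as this raises the rank of the top-left submatrix ending at that block. The rank of the result, divided by $n^2$ and rounded up, is the non-commutative rank of $L$.

The analysis consists of a classical perturbation lemma, a dimension count and a linear recurrence, all proved here. It uses no scaling, invariant theory, augmenting sequences, division algebras or Wronskians, and the entries of the array are only $O(\log n)$ bits longer than those of the input. It also does not assume that singular matrices have shrunk subspaces. That theorem comes out as a corollary.
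\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

We study symbolic matrices
$$L=x_1A_1+x_2A_2+\dots+x_mA_m,$$
where the $A_i$ are $n\times n$ matrices over $\Q$ and the variables $\mathbf{x}=\{x_1,\dots,x_m\}$ do not commute. The problem SINGULAR is to decide whether $L$ has an inverse over the free skew field $\Qxx$. It contains identity testing for non-commutative formulas with division, and it has equivalent forms in invariant theory, optimization and quantum information theory. Garg, Gurvits, Oliveira and Wigderson~\cite{GGOW} survey these connections and prove the following.

\begin{theorem}[\cite{GGOW}]\label{main}
Let $A_1,\dots,A_m$ be $n\times n$ matrices whose entries are $b$-bit integers. Whether $L=\sum_i x_iA_i$ is invertible over $\Qxx$ can be decided deterministically in time $\mathrm{poly}(n,m,b)$.
\end{theorem}

Our contribution is a simpler proof of this theorem, by a different algorithm. The entire proof is in Section~\ref{sec:analysis}. The remainder of the introduction fixes the meaning of the problem, reviews the known proofs, and explains the idea of the new one and its sources.

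\subsection{The Free Skew Field and Non-commutative Rank}

The free skew field was constructed by Amitsur~\cite{Ami} and, differently, by Cohn~\cite{Cohn}. Cohn's construction starts from the ring $\Qx$ of non-commutative polynomials, and inverts exactly those square matrices that do not factor through a smaller dimension.

\begin{definition}[Non-commutative rank]\label{def:ncrank}
$\ncrk(L)$ is the least $\rho\ge 0$ for which $L=KM$ with matrices $K$ and $M$ over $\Qx$ of sizes $n\times\rho$ and $\rho\times n$. Clearly $\ncrk(L)\le n$.
\end{definition}

\begin{fact}[\cite{Cohn}]\label{fact:cohn}
$L$ is invertible over $\Qxx$ if and only if $\ncrk(L)=n$.
\end{fact}

This is all we use about $\Qxx$, and it serves only to say what the problem is. Appendix~\ref{app:amitsur} shows in a few lines that the proof works equally well from Amitsur's definition, without Fact~\ref{fact:cohn}.

\subsection{Previous Algorithms and Their Ingredients}

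The proofs of Theorem~\ref{main} known to us are of three kinds.

The first kind is analytic. The original proof~\cite{GGOW} analyzes the operator scaling algorithm of Gurvits~\cite{Gur}. It relies on the theorem that a matrix with no shrunk subspace has an invertible {\em blow-up} $\sum_i X_i\otimes A_i$. From this it derives a lower bound on capacity, and it then controls the errors caused by finite precision. Hamada and Hirai~\cite{HH} instead minimize a convex function on a CAT(0) space. Further algorithms based on continuous optimization appear in~\cite{FSG,DSW}.

The second kind is algebraic. Ivanyos, Qiao and Subrahmanyam~\cite{IQS17,IQS18} maintain a blow-up and raise its rank. A step of their algorithm finds an augmentation by a Wong sequence, realizes it in a larger blow-up, rounds the rank up by a regularity lemma based on division algebras, and shrinks the blow-up again. Chatterjee and Mukhopadhyay~\cite{CM} replace the Wong sequences in this scheme by identity testing of algebraic branching programs.

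The third kind is recent, and uses explicit substitutions. Chatterjee, Ghosh, Gurjar, Raj and Thierauf~\cite{CGGRT} place bipartite matching, and more generally non-commutative rank, in NC. Their proof combines a folded Wronskian argument from the theory of subspace designs with the non-commutative generalization of Hall's theorem. Kopparty and Saraf~\cite{KS} simplify their criterion in the case of matching, and explicit hitting sets for rational formulas are given in~\cite{OAI}.

Our algorithm is closest to the second kind, but it has none of the four steps listed there. Its only move is to add a multiple of one $A_i$ to one block, and its only subroutine computes the rank of an integer matrix. We aim at simplicity alone: the algorithm is sequential, its running time is a large polynomial, and it does not compute capacity.

\subsection{Maximal Matchings and the Origins of Algorithm $C$}\label{sec:idea}

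The idea is easiest to see for a bipartite graph $G$ whose smallest vertex cover has size $\tau$. The endpoints of a maximal matching cover all edges, so a greedy matching has size at least $\tau/2$. The factor $2$ can be removed by repeating the same argument on copies of $G$.

Take $d$ copies of the left side and $d$ copies of the right side. For each pair $(s,t)$ in lexicographic order, add a maximal matching between the still unmatched vertices of left copy $s$ and right copy $t$. Let $r(s,t)$ count the chosen edges between the first $s$ left copies and the first $t$ right copies. Just after step $(s,t)$, the matched vertices of the two current copies form a vertex cover of $G$. Counting them gives
$$\big(r(s,t)-r(s-1,t)\big)+\big(r(s,t)-r(s,t-1)\big)\ \ge\ \tau .$$
Now walk from $(d,d)$, decreasing a random coordinate by $1$ in each step, until an axis is reached. Each step lowers $r$ by at least $\tau/2$ in expectation. The walk lasts $2d-O(\sqrt d)$ steps on average, as in Banach's matchbox problem. Hence $r(d,d)\ge\tau(d-O(\sqrt d))$, while clearly $r(d,d)\le\tau d$.

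Algorithm $C$ (for ``corner'') does the same for matrices, with $r(s,t)$ the rank of the top-left $s\times t$ corner of a blow-up. Several of its parts are known. The linear analog of the fact about maximal matchings is Lemma~\ref{lem:flanders}, which goes back to Flanders~\cite{Fla} and is used algorithmically in~\cite{IKS}. It underlies the bound of Fortin and Reutenauer~\cite{FR} that non-commutative rank is at most twice the commutative rank. For $d=1$ our procedure is the greedy $1/2$-approximation of Bl\"aser, Jindal and Pandey~\cite{BJP}, who improve the ratio by changing several coefficients at once. Derksen and Makam~\cite{DM} study the rank of generic rectangular blow-ups as a function of their two side lengths. What is new, to our knowledge, is applying the greedy step to every corner in turn, and the resulting recurrence (Lemma~\ref{lem:corner}), which turns the factor $2$ approximation into an exact algorithm.

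\subsection{Organization}

Section~\ref{sec:analysis} presents Algorithm $C$ and proves Theorem~\ref{main}. Section~\ref{sec:ext} draws two consequences, concerning shrunk subspaces and other fields. Section~\ref{sec:open} lists open problems, and Appendix~\ref{app:amitsur} treats Amitsur's definition.

\section{Blow-ups and Analysis of Algorithm $C$}\label{sec:analysis}

Throughout, $\rho=\ncrk(L)$. Section~\ref{sec:prelim} proves two standard bounds on $\rho$. Section~\ref{sec:alg} states the algorithm, bounds its running time, and derives Theorem~\ref{main} from a lower bound on the rank of the matrix it builds. Section~\ref{sec:lb} proves that lower bound.

\subsection{Blow-ups and Blockers}\label{sec:prelim}

\begin{definition}[Blow-ups]
A {\em $d$-blow-up} of $L$ is a matrix $B=\sum_i X_i\otimes A_i$ with $X_i\in M_d(\Q)$. Equivalently, $B$ is a $d\times d$ array of $n\times n$ blocks, each in the span of $A_1,\dots,A_m$. Its {\em corner} $B[s,t]$ is the submatrix formed by the first $s$ block rows and the first $t$ block columns.
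\end{definition}

\begin{proposition}\label{prop:blowup}
Every $d$-blow-up of $L$ has rank at most $\rho d$.
\end{proposition}

\begin{proof}
Substitute $X_i$ for $x_i$ in $L=KM$. This writes $\sum_i A_i\otimes X_i$ as a product whose first factor has $\rho d$ columns. Permuting rows and columns gives $\sum_i X_i\otimes A_i$.
\end{proof}

The next notion plays the role of a vertex cover.

\begin{definition}[Blockers]
A {\em blocker} is a pair $(U,V)$ of subspaces of $\Q^n$ such that $v^TA_iu=0$ for all $u\in U$, $v\in V$ and all $i$. Its {\em cost} is $\codim U+\codim V$.
\end{definition}

\begin{proposition}\label{prop:blocker}
Every blocker has cost at least $\rho$.
\end{proposition}

\begin{proof}
Let $p=\codim V$ and $q=\codim U$. Multiplying $L$ on either side by an invertible constant matrix does not change $\rho$. So we may assume that $V$ and $U$ are spanned by the last $n-p$ and the last $n-q$ standard basis vectors. Then, with $L_1$ of size $p\times q$,
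$$L=\begin{pmatrix}L_1&L_2\\ L_3&0\end{pmatrix}
=\begin{pmatrix}I_p&0\\ 0&L_3\end{pmatrix}\begin{pmatrix}L_1&L_2\\ I_q&0\end{pmatrix},$$
and the first factor has $p+q$ columns.
\end{proof}

\subsection{Algorithm $C$ and its running time}\label{sec:alg}

\begin{Algorithm}[H]
\textbf{Input}: Matrices $A_1,\dots,A_m\in\Z^{n\times n}$.\\
\textbf{Output}: The non-commutative rank of $L=\sum_i x_iA_i$.
\begin{enumerate}
\item Let $d=n^2$, and let $B$ be the $d\times d$ array of $n\times n$ zero blocks.
\item For each $(s,t)\in\{1,\dots,d\}^2$, in lexicographic order:

\quad while there are $i$ and $\lambda\in\{1,\dots,n\}$ such that adding $\lambda A_i$ to block $(s,t)$

\quad increases the rank of $B[s,t]$, make one such addition.
\item Output $\lceil \rk(B)/d\rceil$.
\end{enumerate}
\caption{Algorithm $C$}
\end{Algorithm}

We call the loop for the pair $(s,t)$ {\em stage} $(s,t)$. Correctness rests on the following bound, which holds for any value of $d$.

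\begin{theorem}[Rank Lower Bound]\label{thm:lb}
At the end of step 2, $\ \rk(B)\ge\rho\,\big(d-\sqrt{d/2}\big)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{thm:lb}]
Since $d=n^2$ and $\rho\le n$, we have $\rho\sqrt{d/2}<d$. The matrix $B$ is a $d$-blow-up, so Theorem~\ref{thm:lb} and Proposition~\ref{prop:blowup} give
$$(\rho-1)d<\rk(B)\le\rho d .$$
Thus the output is $\rho$. By Fact~\ref{fact:cohn}, $L$ is invertible exactly when the output is $n$.

A stage alters a single $n\times n$ block, so it raises the rank of $B[s,t]$ by at most $n$ in total. It therefore makes at most $n$ additions, and the entries of $B$ never exceed $n^22^b$ in absolute value. Each search for an addition tries at most $mn$ pairs $(i,\lambda)$. Altogether the algorithm computes the ranks of $O(mn^6)$ integer matrices, each with at most $n^3$ rows and columns and with entries of $b+O(\log n)$ bits. Gaussian elimination does this in polynomial time~\cite{Edm}.
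\end{proof}

\subsection{Main Theorem: The Lower Bound on Rank}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. The plan is to extract a blocker from each stage, express its cost through the ranks of three corners, and solve the recurrence that results. We begin with Flanders' argument~\cite{Fla}, which describes a matrix whose rank cannot be raised.

\begin{lemma}\label{lem:flanders}
Let $N$ and $E$ be matrices over $\Q$ of the same shape, with $\rk(E)\le n$. Suppose that $\rk(N+\lambda E)\le\rk(N)$ for $\lambda=1,\dots,n$. If $Nu=0$ and $v^TN=0$, then $v^TEu=0$.
\end{lemma}

\begin{proof}
Let $k=\rk(N)$, choose matrices $R,S$ with $RNS=I_k$, and consider the determinant of order $k+1$
$$f(\lambda)=\Det\left[\begin{pmatrix}R\\ v^T\end{pmatrix}(N+\lambda E)\begin{pmatrix}S&u\end{pmatrix}\right]
=\Det\begin{pmatrix}I_k+\lambda RES&\lambda REu\\ \lambda v^TES&\lambda v^TEu\end{pmatrix}.$$
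By multilinearity, the coefficient of $\lambda^j$ is a sum of determinants, each containing $j$ columns of a matrix of rank at most $n$. Hence $\deg f\le n$. By hypothesis $f$ vanishes at $0,1,\dots,n$, so $f$ is the zero polynomial. Dividing the last row by $\lambda$ and then setting $\lambda=0$ shows that the coefficient of $\lambda$ in $f$ is $v^TEu$.
\end{proof}

No block of $B[s,t]$ changes after stage $(s,t)$. Let $r(s,t)$ be the final rank of this corner, and put $r(s,t)=0$ if $s=0$ or $t=0$. The next lemma is the key step.

\begin{lemma}[Corner Lemma]\label{lem:corner}
For all $1\le s,t\le d$ there is a blocker of cost
$$2r(s,t)-r(s-1,t)-r(s,t-1).$$
\end{lemma}

\begin{proof}
Let $N$ be the corner $B[s,t]$ at the end of stage $(s,t)$. Split vectors into blocks of length $n$, as $u=(u_1,\dots,u_t)$ and $v=(v_1,\dots,v_s)$, and collect the last blocks of the two kernels:
\begin{equation}\label{eq:UV}
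U=\{u_t: Nu=0\},\qquad V=\{v_s: v^TN=0\}.
\end{equation}
Fix $i$, and let $E$ have the shape of $N$, with $A_i$ in block $(s,t)$ and zeros elsewhere. Since the stage has ended, Lemma~\ref{lem:flanders} applies. It gives $v_s^TA_iu_t=v^TEu=0$ whenever $Nu=0$ and $v^TN=0$. So $(U,V)$ is a blocker.

The map $u\mapsto u_t$ sends $\ker N$ onto $U$. Its kernel consists of the vectors of $\ker B[s,t-1]$, each extended by a zero block. Therefore
$$\dim U=\big(tn-r(s,t)\big)-\big((t-1)n-r(s,t-1)\big),$$
that is, $\codim U=r(s,t)-r(s,t-1)$. The same count for $N^T$ gives $\codim V=r(s,t)-r(s-1,t)$.
\end{proof}

It remains to solve the recurrence. We replace the random walk of Section~\ref{sec:idea} by a comparison with a quadratic polynomial.

\begin{lemma}\label{lem:rec}
Let $\gamma\ge0$, and let $r$ be a real function on $\{0,\dots,d\}^2$ that vanishes when $s=0$ or $t=0$. If
$$2r(s,t)\ \ge\ \gamma+r(s-1,t)+r(s,t-1)\qquad\text{for all }1\le s,t\le d,$$
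then $r(d,d)\ge\gamma\,\big(d-\sqrt{d/2}\big)$.
\end{lemma}

\begin{proof}
The polynomial $h(s,t)=(s-t)^2+s+t$ satisfies $2h(s,t)=h(s-1,t)+h(s,t-1)$. Let $c=\sqrt{2d}$ and
$$g(s,t)=\frac{s+t}{2}-\frac{h(s,t)+c^2}{4c}.$$
Then
$$2g(s,t)=1+g(s-1,t)+g(s,t-1)\qquad\text{and}\qquad g(s,0)=g(0,s)=-\frac{(s-c)^2+s}{4c}\le0 .$$
Induction on $s+t$ gives $r(s,t)\ge\gamma\, g(s,t)$. Finally, $g(d,d)=d-d/c=d-\sqrt{d/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
By Proposition~\ref{prop:blocker}, each blocker in Lemma~\ref{lem:corner} costs at least $\rho$. Apply Lemma~\ref{lem:rec} with $\gamma=\rho$, and note that $r(d,d)=\rk(B)$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}
Let $n=m=3$ and let $A_iu=e_i\times u$ be the cross product with the $i$-th standard basis vector. The $A_i$ span the skew-symmetric matrices, so $L$ is singular if the variables commute. Trying the pairs $(i,\lambda)$ in increasing order, Algorithm $C$ produces
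$$B[2,2]=\begin{pmatrix}A_1&A_2\\ A_2&A_3\end{pmatrix},\qquad r(1,1)=2,\quad r(1,2)=r(2,1)=3,\quad r(2,2)=6 .$$
By Proposition~\ref{prop:blowup}, this corner already shows that $\ncrk(L)=3$.
\end{example}

\section{Shrunk Subspaces and Other Fields}\label{sec:ext}

In this section we show that the same run of the algorithm yields more than Theorem~\ref{main} asks for. Both statements are known. The existence of a blocker of cost $\rho$ is the non-commutative Hall theorem of Cohn and of Fortin and Reutenauer~\cite{Cohn,FR}. Polynomial time algorithms for finding one, and for finite fields, were first given in~\cite{IQS18}.

\begin{corollary}[Shrunk Subspaces]
If $\rho<n$, then one of the $d^2$ blockers \eqref{eq:UV} has cost exactly $\rho$. Consequently one can find in polynomial time a subspace $U\subseteq\Q^n$ with $\dim\sum_iA_iU\le\dim U-(n-\rho)$.
\end{corollary}

\begin{proof}
Otherwise all these blockers cost at least $\rho+1$. Since $\rho+1\le n$ and $d=n^2$, Lemma~\ref{lem:rec} then gives $\rk(B)\ge(\rho+1)(d-\sqrt{d/2})>\rho d$, contradicting Proposition~\ref{prop:blowup}. The spaces \eqref{eq:UV} are computed by Gaussian elimination. If $(U,V)$ has cost $\rho$, then every $A_iU$ lies in $V^\perp$, whose dimension is $\codim V=\rho-n+\dim U$.
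\end{proof}

Definition~\ref{def:ncrank} makes sense over any field, and so does Algorithm $C$.

\begin{corollary}[Other Fields]
Given $n$ distinct nonzero elements of a field $\F$, one can compute non-commutative rank over $\F$ with $\mathrm{poly}(n,m)$ field operations. Over a finite field one can compute it in time $\mathrm{poly}(n,m,\log|\F|)$.
\end{corollary}

\begin{proof}
Use the given elements in place of $1,\dots,n$, in the algorithm and in Lemma~\ref{lem:flanders}. Nothing else in the correctness proof depends on the field.

If $|\F|\le n$, construct by exhaustive search an extension $\K$ with $n<|\K|\le n^2$, say of degree $e$, and run the algorithm over $\K$. It outputs the non-commutative rank $\rho_\K$ over $\K$, and $\rho_\K\le\rho_\F$ by definition. Viewed as an $\F$-linear map, $B$ is a $de$-blow-up of $L$ over $\F$ of rank $e\cdot\rk_\K(B)>(\rho_\K-1)de$. Proposition~\ref{prop:blowup} gives $\rho_\F\ge\rho_\K$.
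\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

We have shown that the greedy factor $2$ approximation, applied to the corners of one blow-up in turn, computes non-commutative rank exactly. Some questions about this procedure remain.

\begin{itemize}
\item Is $d$ of order $n^2$ necessary for Algorithm $C$? Generic blow-ups attain rank $\rho d$ for all $d\ge n-1$~\cite{DM}, and for smaller $d$ when the $A_i$ have low rank~\cite{Iwa}.
\item Our blow-up has rank above $(\rho-1)d$, which suffices to certify $\ncrk(L)\ge\rho$. Can an equally simple procedure reach rank exactly $\rho d$, as the algorithm of~\cite{IQS18} does?
\item Consecutive rank computations differ in only one block. How fast does the algorithm become if the elimination is updated from one to the next?
\end{itemize}

\appendix

\section{The proof from Amitsur's definition}\label{app:amitsur}

In Amitsur's construction~\cite{Ami}, an element of $\Qxx$ is represented by a rational expression that is defined on at least one tuple of square matrices over $\Q$. Two expressions represent the same element if they agree on every tuple, of any size, on which both are defined.

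Let $\rho'$ be the rank of $L$ over this skew field. As over any skew field, $\rho'$ is the least inner dimension of a factorization $L=KM$, now with entries in $\Qxx$, and $L$ is invertible exactly when $\rho'=n$. Section~\ref{sec:analysis} shows that Algorithm $C$ outputs $\rho$ using only $0\le\rho\le n$ and Propositions~\ref{prop:blowup} and~\ref{prop:blocker}. The proof of Proposition~\ref{prop:blocker} applies to $\rho'$ unchanged. So the following is all that is needed to obtain Theorem~\ref{main} without Fact~\ref{fact:cohn}.

\begin{proposition}
Every $d$-blow-up $B=\sum_iX_i\otimes A_i$ has rank at most $\rho'd$.
\end{proposition}

\begin{proof}
Write $L=KM$ over $\Qxx$ with inner dimension $\rho'$, and choose an expression for each entry of $K$ and $M$. Each expression is defined on a tuple of some size. Let $e$ be a common multiple of these sizes. Taking direct sums, we see that each expression is defined at some point of $M_{de}(\Q)^m$, and hence on a nonempty Zariski-open subset. Since $\Q$ is infinite, the intersection of these subsets is Zariski-dense.

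For every tuple $Y$ in the intersection, $\sum_iA_i\otimes Y_i=K(Y)M(Y)$ has rank at most $\rho'de$. This bound says that certain minors vanish, so it holds for all $Y\in M_{de}(\Q)^m$. Taking $Y_i=I_e\otimes X_i$ gives $e\cdot\rk(B)\le\rho'de$.
\end{proof}

\end{document}
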